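\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Sone}{\mathbf{S}^1}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title[Short proofs for two families of simple groups]{Short proofs for two families of finitely generated simple groups of homeomorphisms of the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hyde, Lodha and Rivas found two families of finitely generated simple groups of homeomorphisms of $\R$: the groups generated by two lifts of Thompson's group $T$ with incommensurable periods, and the derived subgroups of fast ring groups. We give short proofs of both theorems. Simplicity of the first family follows from compactness of the torus and a single iterated commutator. Finite generation of the second follows by exhibiting a finitely generated subgroup that is visibly normal.
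\end{abstract}

\maketitle

\section{Introduction}

Rhemtulla asked whether a finitely generated left orderable group can be simple. The first examples are due to Hyde and Lodha \cite{HL1}, and Matte Bon and Triestino \cite{MBT} then obtained examples from minimal flows. Finitely presented ones are now known \cite{HL2}. In \cite{HLR}, Hyde, Lodha and Rivas gave two families that are especially easy to define, but whose treatment required a delicate study of the actions. The purpose of this article is to give simpler proofs of the two main theorems of \cite{HLR}. The only results we quote are standard facts about Thompson's groups $F$ and $T$.

We begin with the first family. Let $\overline{T}$ be the group of all lifts to $\R$ of the elements of Thompson's group $T<\textup{Homeo}^+(\R/\Z)$. For $\lambda>0$, let $\overline{T}_\lambda$ be its conjugate under the dilation $t\mapsto\lambda t$.

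\begin{thm}[\cite{HLR}]\label{main1}
For every irrational $\lambda>0$, the group $G_\lambda=\langle\overline{T},\overline{T}_\lambda\rangle$ is simple.
\end{thm}

\begin{cor}[\cite{HLR}]\label{torus}
The finitely generated simple group $G_\lambda$ acts minimally on the torus by homeomorphisms.
\end{cor}

The proof in \cite{HLR} builds, inside a given normal subgroup, one element that moves a periodic family of intervals off itself, so that Higman's double commutator argument \cite{Higman} applies. The construction takes a repetitivity property, two preliminary rounds of double commutators, and a surgery with estimates on displacements. We do not construct such an element. Instead, compactness gives finitely many elements of the normal subgroup that move a circle in the torus to positions with no common point, and one iterated commutator finishes the proof. The action on the torus is taken from \cite{HLR}, where it is an application rather than a tool. Working on a compact space with a minimal flow is the point of view of \cite{MBT}. The property of iterated commutators that we use is the one familiar from Brunnian links.

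We turn to the second family.

\begin{defn}\label{ring}
Let $n\geq3$, and read indices modulo $n$. An \emph{$n$-ring} consists of orientation preserving homeomorphisms $f_1,\dots,f_n$ of $\Sone$ whose supports are open arcs $J_i=(a_i,b_i)$ that go once around the circle, with endpoints in the order
\[
\dots\leq a_i<b_{i-1}\leq a_{i+1}<b_i\leq\dots
\]
The ring is \emph{fast} if there are points $m_i\in(a_i,b_{i-1})$ such that $m_i\cdot f_i\in[m_{i+1},b_i)$ for every $i$. In particular, $f_i$ then moves the points of $J_i$ towards $b_i$. The group $G_n=\langle f_1,\dots,f_n\rangle$ is called a \emph{fast $n$-ring group}.
\end{defn}

This is the geometric fastness of Bleak, Brin, Kassabov, Moore and Zaremsky \cite{BBKMZ}, on which \cite{HLR} relies for $G_n$ to be well defined up to isomorphism. It is equivalent to condition $(*)$ of \cite{HLR} imposed on products of all lengths. The arXiv version of \cite{HLR} prints $(*)$ with a bound on the length. That bound must be dropped, since otherwise the next theorem is false; see Remark~\ref{star}.

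\begin{thm}[\cite{HLR}]\label{main2}
For every fast $n$-ring with $n\geq3$, the derived subgroup $H_n=G_n'$ is finitely generated, simple and left orderable. Moreover, its action on $\Sone$ lifts to a faithful action on $\R$.
\end{thm}

In \cite{HLR} the hard part is finite generation. It is deduced from simplicity by transporting ``special elements'' around the circle. We use essentially the same generators, and observe that the subgroup they generate is normal by a one-line computation. Commuting conjugates are a known source of finitely generated derived subgroups, through the invariant of Bieri, Neumann and Strebel \cite{BNS} or the criterion of Culler and Vogtmann \cite{CV}. Kato \cite{Kato} applied the latter to certain ring groups. Our argument needs neither theory.

The remaining steps streamline known ideas. Simplicity is a version of Higman's argument, as in \cite{KKL,HLR,Kato}. The ping-pong on orbits comes from \cite{BBKMZ}, and its use for lifting the action from \cite{HLR}. We work with the given action, so we need neither a minimal model nor the isomorphism theorem of \cite{BBKMZ}.

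\begin{conv}
Groups act on the right, and $\Supp(f)$ is the set of points moved by $f$. We write $f^g=g^{-1}fg$, $[f,g]=fgf^{-1}g^{-1}$, $[u_1]=u_1$ and $[u_1,\dots,u_k]=[[u_1,\dots,u_{k-1}],u_k]$.
\end{conv}

\section{The first family}

In this section we prove Theorem~\ref{main1}. Write $G=G_\lambda$, $A=\overline{T}$ and $B=\overline{T}_\lambda$, and let $\tau_c$ be the translation of $\R$ by $c$.

\subsection{Preliminaries}

We use the following facts from \cite{CFP}. The group $T$ is finitely generated and simple. The derived subgroup $F'$ of $F$ is nonabelian and simple, and consists of the elements of $F$ that are the identity near $0$ and $1$. The first lemma is well known.

\begin{lem}\label{lift}
If a normal subgroup $K$ of $A$ contains an element that is not an integer translation, then $K=A$.
\end{lem}

\begin{proof}
Since $T$ is simple, $A=K\langle\tau_1\rangle$. Hence $A'\leq K$, and it suffices to show that $\tau_1\in A'$. The stabilizer of $0$ in $A$ is a copy of $F$. An element of $A$ that is the identity on an interval is conjugate, by a dyadic translation, into the corresponding copy of $F'$, so it lies in $A'$. Choose $a\in A$ equal to $\tau_{1/4}$ on $[0,\frac18]$ and to the identity on $[\frac58,\frac34]$. Both $a$ and $a^{-1}\tau_{1/4}$ are the identity on an interval, so $\tau_{1/4}\in A'$.
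\end{proof}

Give the torus $M=\R/\Z\times\R/\lambda\Z$ the maximum metric, and identify $\R$ with the dense line $\{(t,t)\mid t\in\R\}\subset M$. For $a\in A$, the function $d_a(t)=t\cdot a-t$ has period $1$, so $a$ extends continuously to $M$ by
\[
(u,v)\cdot a=(u+d_a(u),\,v+d_a(u)).
\]
Each $b\in B$ extends in the same way, using $d_b(v)$. Continuous extensions from a dense subset are unique, so $G$ acts on $M$ by homeomorphisms. Note that $\tau_1$ acts on each circle $\{x\}\times\R/\lambda\Z$ as an irrational rotation.

Two homeomorphisms with disjoint supports commute. The following lemma extends this to several homeomorphisms close to the identity.

\begin{lem}\label{brunn}
Let $K_1,\dots,K_k$ be closed subsets of $M$ with empty intersection. There is an $\epsilon>0$ with the following property. If, for each $j$, the homeomorphism $u_j$ is supported in $K_j$ and moves every point by at most $\epsilon$, then $[u_1,\dots,u_k]=1$.
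\end{lem}

\begin{proof}
Regard $[u_1,\dots,u_k]$ as a word in the letters $u_j^{\pm1}$, and let $L$ be its length. For any $j$, deleting all the letters $u_j^{\pm1}$ leaves a freely trivial word. By compactness, we can choose $\epsilon$ so that every closed ball of radius $L\epsilon$ misses some $K_j$.

Apply the word to a point $p$, one letter at a time. The point stays within $L\epsilon$ of $p$, so there is a $j$ for which it never enters $K_j$. Deleting the letters $u_j^{\pm1}$ therefore does not change the outcome, and $p$ is fixed.
\end{proof}

\subsection{The proof}

Theorem~\ref{main1} reduces to the following statement.

\begin{prop}\label{key}
Every nontrivial normal subgroup $N$ of $G$ contains an element of $A$ that is not an integer translation.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main1}]
Let $N$ be a nontrivial normal subgroup of $G$. Proposition~\ref{key} and Lemma~\ref{lift} give $A\leq N$. The dilation $t\mapsto t/\lambda$ conjugates the pair $(B,A)$ to $(\overline{T},\overline{T}_{1/\lambda})$, so the same argument gives $B\leq N$.
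\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
First, $N$ is not contained in $\langle\tau_1\rangle$. Otherwise $N=\langle\tau_m\rangle$ for some $m\geq1$, and $G$ centralizes $\tau_m$ because it preserves orientation. For each $b\in B$ the function $d_b$ then has the incommensurable periods $m$ and $\lambda$, and so is constant. But $B$ does not consist of translations.

By continuity, there are therefore $g\in N$ and $x\in\R$ with $x\cdot g-x\notin\Z$. Thus $g$ moves a point of the circle $C=\{x\}\times\R/\lambda\Z$ off $C$, and $\bigcap_{h\in N}C\cdot h$ is a proper closed subset of $C$. This subset is invariant under $\tau_1$, which preserves $C$ and normalizes $N$. Since $\tau_1$ rotates $C$ irrationally, the subset is empty.

Let $C_r$ be the closed $r$-neighbourhood of $C$. The compact sets $C_r\cdot h$, for $r>0$ and $h\in N$, have empty intersection. Hence there are $r\in(0,\frac12)$ and $g_1,\dots,g_k\in N$ such that
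\[
C_r\cdot g_1\cap\dots\cap C_r\cdot g_k=\emptyset.
\]
Let $\epsilon$ be given by Lemma~\ref{brunn} for these sets.

For $0<s\leq r$, let $A_s$ be the group of elements of $A$ supported in $(x-s,x+s)+\Z$. On $M$, these elements are supported in $C_r$ and move points by less than $2s$. By uniform continuity of the $g_j$, we can fix $s$ so that $a^{g_j}$ moves points by at most $\epsilon$ for all $a\in A_s$ and all $j$.

The group $A_s$ contains a copy of $F$, so it is not nilpotent. Choose $a_1,\dots,a_k\in A_s$ with $a=[a_1,\dots,a_k]\neq1$. By Lemma~\ref{brunn},
\[
a\equiv[a_1^{g_1},\dots,a_k^{g_k}]=1\pmod N.
\]
So $a\in N\cap A$. It is nontrivial and fixes $x+\frac12$, so it is not a translation.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{torus}]
The group $G$ is finitely generated because $T$ is. Its elements $\tau_1$ and $\tau_\lambda$ send $(u,v)$ to $(u,v+1)$ and $(u+\lambda,v)$, so every orbit in $M$ is dense.
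\end{proof}

\section{The second family}

We now prove Theorem~\ref{main2}. Fix a fast $n$-ring, and write $G=G_n$ and $H=H_n$.

\subsection{Preliminaries}

Let $E$ be the set of endpoints of the arcs $J_i$, and let $O=E\cdot G$. Call an open set \emph{essential} if it meets $O$, and call a set \emph{small} if it is disjoint from some essential open set. Both notions are $G$-invariant. For a minimal action they mean ``nonempty'' and ``not dense''.

The $f_i$-orbit of $a_{i+1}$ accumulates at both ends of $J_i$. So an open subarc of $J_i$ that shares an endpoint with $J_i$ is essential. In particular $O$ has no isolated points, and an essential open set contains any finite number of disjoint essential open sets. The arc $J_{i+1}\cap J_{i+2}$ is essential and disjoint from $J_i$, so $J_i$ is small.

\begin{lem}\label{prox}
Every small set can be moved by $G$ into any essential open set.
\end{lem}

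\begin{proof}
Let $U$ be an essential open set. Some translate of $U$ contains an endpoint of some $J_j$, and then its image under a power of $f_j$ contains $a_{j+1}$. Repeating this, we find a translate containing any prescribed $a_i$.

For $i\leq j\leq i+n-2$, the map $f_j$ fixes $[a_i,a_j]$ pointwise. So if an open set contains $[a_i,a_j]$, its image under a large power of $f_j$ contains $[a_i,a_{j+1}]$. Hence, for every $i$, some translate of $U$ contains $[a_i,a_{i+n-1}]=\Sone\setminus(a_{i-1},a_i)$.

If $V$ is another essential open set, we thus have $g,h\in G$ with
\[
(\Sone\setminus U)\cdot g\subset(a_0,a_1)\subset\Sone\setminus(a_1,a_2)\subset V\cdot h.\qedhere
\]
\end{proof}

Let $\Gamma$ be the graph with vertex set $O$ and an edge labelled $f_i$ from $y$ to $y\cdot f_i$ whenever $y\in J_i$. We call the elements $f_i^{\pm1}$ \emph{letters}.

\begin{lem}\label{forest}
The graph $\Gamma$ is a forest.
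\end{lem}

\begin{proof}
Put $D(f_i^{-1})=(a_i,m_i)$ and $D(f_i)=[m_i\cdot f_i,b_i)$. By fastness these $2n$ arcs are pairwise disjoint and miss $E$. Each letter $s$ maps $\Supp(s)\setminus D(s^{-1})$ into $D(s)$. By induction, a nontrivial path without backtracking that starts in $E$ ends in $D(s)$, where $s$ is its last letter. So the terminal vertex determines the last edge, and there is at most one path without backtracking from a given point of $E$ to a given vertex. Every component meets $E$, and is therefore a tree.
\end{proof}

\begin{lem}\label{faithful}
Every nontrivial $g\in G$ moves a point of $O$. Hence there is an essential open set $U$ with $U\cdot g\cap U=\emptyset$.
\end{lem}

\begin{proof}
Write $g$ as a word $w$. Let $P\subset O$ be the finite set of points sent into $E$ by some prefix of $w$, including the empty one. Let $I$ be a component of $\Sone\setminus P$ on which $g$ is nontrivial. The image of $I$ under a prefix of $w$ is either contained in the support of the next letter or disjoint from it. Delete the letters of the second kind and reduce freely. We get a nonempty reduced word $s_1\cdots s_m$ that agrees with $g$ on $\overline{I}$, with $I\cdot s_1\cdots s_{k-1}\subset\Supp(s_k)$ for all $k$.

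If $I$ is essential, take $y\in I\cap O$. Otherwise let $y\in P$ be an endpoint of $I$; in this case no arc $I\cdot s_1\cdots s_{k-1}$ is essential, so none shares an endpoint with $\Supp(s_k)$. Either way, $y\cdot s_1\cdots s_{k-1}\in\Supp(s_k)$ for all $k$. So $s_1\cdots s_m$ labels a path without backtracking in $\Gamma$ from $y$ to $y\cdot g$, and $y\cdot g\neq y$ by Lemma~\ref{forest}.
\end{proof}

\subsection{The proof of Theorem~\ref{main2}}

Choose $n^2$ pairwise disjoint essential open sets $L_{i,j}\subset J_{i+1}\cap J_{i+2}$, for $1\leq i,j\leq n$. By Lemma~\ref{prox}, there is a conjugate $\nu_{i,j}$ of $f_j$ supported in $L_{i,j}$. The elements $\nu_{i,j}$ commute with one another, and $\nu_{i,j}$ commutes with $f_i$.

\begin{prop}
$H$ is finitely generated.
\end{prop}

\begin{proof}
Let $K\leq H$ be generated by the elements $\nu_{i,j}^{-e}f_j^{e}$, for $1\leq i,j\leq n$ and $e=\pm1$. Take one of these generators $k=\nu_{i,j}^{-e}f_j^{e}$ and a letter $f_l^d$. Then $k'=\nu_{j,l}^{-d}f_l^d$ lies in $K$, and $\nu_{j,l}$ commutes with $k$. So
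\[
k^{f_l^d}=k^{\nu_{j,l}^dk'}=k^{k'}\in K,
\]
and $K$ is normal in $G$. Modulo $K$, the generators $f_j$ equal the commuting elements $\nu_{1,j}$. Hence $G/K$ is abelian and $K=H$.
\end{proof}

\begin{prop}
$H$ is simple.
\end{prop}

\begin{proof}
We first show that every nontrivial normal subgroup $K$ of $G$ contains $H$. By Lemma~\ref{faithful}, some $u\in K$ moves an essential open set $U$ off itself. If $p,q\in G$ are supported in $U$, then $p^u$ commutes with $q$, so $p$ and $q$ commute modulo $K$. By Lemma~\ref{prox}, the same holds whenever $\Supp(p)\cup\Supp(q)$ is small. Now $L_{1,j}\cup J_i$ is small, since it misses $L_{i,l}$ for $l\neq j$. So $\nu_{1,j}$ is central modulo $K$, and hence so is its conjugate $f_j$. Thus $G/K$ is abelian.

Next, every essential open set supports a nontrivial element of $H$: take $\nu^{-1}\nu'$, where $\nu,\nu'$ are conjugates of $f_1$ with disjoint supports in that set. In particular $H\neq1$.

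Let $N$ be a nontrivial normal subgroup of $H$, and let $\Sigma$ be the set of elements of $N$ with small support. Choose $u\in N$ moving an essential open set $U$ off itself, disjoint essential open sets $U_1,U_2\subset U$, and a nontrivial $\gamma\in H$ supported in $U_1$. Then $\gamma^{-1}\gamma^u\in N$ is nontrivial and its support misses $U_2$. So $\Sigma\neq\{1\}$.

Given $v\in\Sigma$ and a letter $s$, Lemma~\ref{prox} gives a conjugate $\nu$ of $s$ whose support misses that of $v$. Since $\nu^{-1}s\in H$, we have $v^s=v^{\nu^{-1}s}\in\Sigma$. So $\langle\Sigma\rangle\leq N$ is a nontrivial normal subgroup of $G$, and $N=H$ by the first paragraph.
\end{proof}

The following completes the proof of Theorem~\ref{main2}.

\begin{prop}
The action of $G$ on $\Sone$ lifts to a faithful action on $\R$. In particular, $G$ and $H$ are left orderable.
\end{prop}

\begin{proof}
Let $h_i$ be the lift of $f_i$ that has fixed points. It fixes every lift of every fixed point of $f_i$. Let $w$ be a word with $w(f_1,\dots,f_n)=1$. Apply $w$ to $a_1$ one letter at a time, and delete the letters that fix the current point. What remains labels a closed path in the forest $\Gamma$, so it reduces freely to the empty word. Neither the deletions nor the reductions change the image of a lift of $a_1$ under $w(h_1,\dots,h_n)$. So $w(h_1,\dots,h_n)$ is a lift of the identity with a fixed point, and is therefore the identity. Hence $f_i\mapsto h_i$ defines an action of $G$ on $\R$. It lifts a faithful action, so it is faithful.
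\end{proof}

We close by comparing Definition~\ref{ring} with the wording of \cite{HLR}. The proofs above do not use this comparison.

\begin{remark}\label{star}
In \cite{HLR} fastness is expressed by the condition
\[
a_{i+1}\cdot f_if_{i+1}\cdots f_{i+l}\in J_{i+l+1}.\tag{$*$}
\]
A ring is fast if and only if $(*)$ holds for all $i$ and all $l\geq0$. (The case $l=0$ only fixes the direction of $f_i$.) Indeed, in a fast ring the point in $(*)$ lies in $(m_{i+l+1},b_{i+l})$, by induction on $l$. Conversely, assume $(*)$, and let $m_j\in[a_j,b_{j-1})$ be the infimum of the points $a_{i+1}\cdot f_i\cdots f_{j-1}$ over all integers $i<j$. Then $m_j\cdot f_j=m_{j+1}$, which also shows that $m_j\neq a_j$.

The printed range $l\leq n$ is not enough. On $\R/3\Z$, let $r$ be the rotation by $1$. Let $f_0$ have support $(0,2)$, send $0,\frac15,1,2$ to $0,1,\frac95,2$, and be affine in between. Put $f_i=f_0^{r^i}$. For $l=0,1,2,3$ the points $1\cdot f_0\cdots f_l$ are $\frac95,\frac{13}5,\frac{17}5,\frac{21}5$, so $(*)$ holds for $l\leq3$.

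The integers cut the circle into $3$ arcs. Dividing $[0,1]$ into five equal parts gives $7$ arcs, and doing the same to $[1,2]$ gives $11$. The maps $r^{-1}$, $\sigma=f_0r^{-1}$ and $f_1\sigma$ send each arc of the respective partition affinely onto the preceding one, so they have orders $3$, $7$ and $11$. Hence $f_0f_1\cdots f_6=\sigma^7r^7=r$, and the ring group contains $r$ and $\sigma$. In its abelianization $\sigma^2=r^{-1}(f_1\sigma)$, so the class of $\sigma$ is killed by both $7$ and $66$. The derived subgroup thus contains the torsion element $\sigma$, and is not left orderable.
\end{remark}

\end{document}
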